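\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Instability in Ho\v rava gravity]{Nonlinear instability of flat space in projectable Ho\v rava gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

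\begin{abstract}
Projectable Ho\v rava gravity is a renormalizable theory of gravitation, whose field equations form a quasilinear dispersive system for a metric on $\R^3$. Flat space is linearly stable in this theory only if the Einstein--Hilbert term is switched off. We prove that it is then nonlinearly unstable, both at the Lifshitz point and for all strictly stable fourth order deformations. No symmetry is assumed, and the instability affects every small nontrivial solution whose initial mean curvature is integrable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ho\v rava \cite{Ho} proposed a theory of gravitation with a preferred time function, in which the field equations have order two in time and order six in space. Its projectable version is perturbatively renormalizable \cite{B+}, and the perturbation expansion takes place around flat space. In this article we ask whether flat space is stable as a solution of the nonlinear classical equations. The answer is negative.

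\subsection{The equations}
The unknowns are a Riemannian metric $g(t)=I+h(t)$ and a vector field $\beta(t)$ on $\R^3$, called the shift. They define the space-time metric
\[
-dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\]
The second fundamental form and the mean curvature of the time slices are
\[
K=\tfrac12(\p_t-\mathcal L_\beta)g,\qquad k=\tr_gK .
\]
The action is
\begin{equation}\label{action}
\iint(\TT-V)\,dv\,dt,\qquad \TT=|K|_g^2-\la k^2,\qquad dv=\sqrt g\,dx .
\end{equation}
With zero cosmological constant, the general potential is $V=-\eta R+V_4+V_6$, see \cite{SVW,B+}, where
\begin{align*}
V_4&=\mu_1R^2+\mu_2|\Ric|^2,\\
V_6&=\nu_1R^3+\nu_2R|\Ric|^2+\nu_3\tr\Ric^3+\nu_4|\nabla R|^2+\nu_5|\nabla\Ric|^2 .
\end{align*}
A solution is a critical point of \eqref{action} under compactly supported variations of $g$ and $\beta$. Varying $\beta$ gives the momentum constraint
\begin{equation}\label{mom}
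\nabla^j(K_{ij}-\la kg_{ij})=0 ,
\end{equation}
and varying $g$ gives the evolution equation. The conserved energy is
\[
E=\int\HH\,dv,\qquad \HH=\TT+V .
\]
As in \cite{B+}, the lapse is fixed to be $1$. Varying it as a function of time would impose $E=0$, and this would exclude all small nontrivial data, see \eqref{E-pos}.

\subsection{The linearized flow}
At the flat solution there are tensor waves and scalar waves. Their dispersion relations are \cite[Section 2]{B+}
\begin{align*}
\omega_T^2&=\eta|\xi|^2+\mu_2|\xi|^4+\nu_5|\xi|^6,\\
\omega_S^2&=\frac{1-\la}{1-3\la}\Big(-\eta|\xi|^2+(8\mu_1+3\mu_2)|\xi|^4+(8\nu_4+3\nu_5)|\xi|^6\Big).
\end{align*}
We make the usual assumptions that the kinetic energy is positive and that short waves are stable,
\begin{equation}\label{UV}
(1-\la)(1-3\la)>0,\qquad \nu_5>0,\qquad 8\nu_4+3\nu_5>0 .
\end{equation}
If $\eta\ne0$, then one of the two branches grows exponentially at low frequency. This linear instability is well known, see for instance \cite{KA} and the recent study \cite{MRS}. It is removed by setting $\eta=0$, as noted in \cite{B+}. We therefore consider the two cases
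\begin{itemize}
\item[(A)] $\eta=\mu_1=\mu_2=0$;
\item[(B)] $\eta=0$, $\mu_2>0$ and $8\mu_1+3\mu_2>0$.
\end{itemize}
Case (A) is the Lifshitz point, where the equations are invariant under $(t,x)\to(L^3t,Lx)$. Case (B) is the interior of the set of linearly stable choices of $(\mu_1,\mu_2)$.

In both cases, consider Schwartz data with $K(0)=0$ for the linearized equations in harmonic coordinates. Each branch of $\hat h$ is then multiplied by $\cos(t\omega)$. Hence $\p h$ and $K$ stay bounded in every $H^s$. By stationary phase, the scale invariant norm
\[
\|h\|_*:=\|h\|_{L^\infty}+\|\p h\|_{L^3}
\]
decays like a negative power of $t$.

\subsection{The main result}
We show that neither of these two properties survives in the nonlinear problem. We work with smooth solutions of finite energy in harmonic coordinates. We call them regular, and give the precise definition in Section~\ref{s:gauge}.

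\begin{thm}[Nonlinear instability]\label{t:main}
Assume \eqref{UV}, and either (A) or (B). There is $\delta_0>0$ so that the following holds for every regular solution on $[0,\infty)$ with $k(0)\in L^1$ and $E\neq0$.

a) The solution does not remain close to flat space:
\[
\sup_{t\ge0}\big(\|\p h(t)\|_{H^2}+\|K(t)\|_{H^2}\big)>\delta_0 .
\]

b) There is no $\kappa>0$ such that $\|h(t)\|_*=O(t^{-\kappa})$ as $t\to\infty$. In case (B) we assume for this part that $K$ is bounded in $H^2$.

Moreover, $E>0$ whenever $\|h(0)\|_*\le\delta_0$ and $(h,K)(0)\ne0$.
\end{thm}

Both parts follow from lower bounds on the growth of $h$, which are stated in Theorem~\ref{t:growth}. Part b) does not require the data to be small.

\begin{rem}
There are admissible compactly supported data which are arbitrarily small in every Sobolev space. For $0\neq\phi\in C_c^\infty$ and small $\ep$, take $K=0$, $\beta=0$ and
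\[
\sqrt g\,g^{ij}=\delta^{ij}+\ep(\delta^{ij}\Delta\phi-\p_i\p_j\phi).
\]
A solution with these data either ceases to be regular in finite time, or leaves a fixed neighbourhood of flat space. We do not decide between these alternatives, and we neither use nor prove local existence. Theorem~\ref{t:main} also leaves open whether $\|h\|_*$ can stay small without decaying at a polynomial rate. The two boundary rays of the region (B) are not treated.
\end{rem}

In general relativity, Minkowski space is nonlinearly stable \cite{CK}. For Ho\v rava gravity with its higher order terms, the earlier work known to us is linear or perturbative, or assumes a symmetry; see the survey \cite{HV}. The closest nonlinear work is that of Mukohyama. He observed that $\HH$, which is not constrained to vanish pointwise, gravitates like dust at low energy \cite{Mu1}. He also argued that the higher order terms prevent this dust from forming caustics \cite{Mu2}. We are not aware of an earlier nonlinear stability or instability theorem for flat space in this theory.

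The heuristic reason for the instability is that long waves are much slower than short ones. Outgoing radiation acts as a positive source for the mean curvature, and the long waves which it excites cannot carry this source away. This resembles the nonlinear memory effect of Christodoulou \cite{Ch}.

Our proof is a version of the test function method \cite{MP,Zh}, which was applied to Schr\"odinger equations without gauge invariance by Ikeda--Wakasugi \cite{IW}. That method needs a pointwise positive nonlinearity. Here $\HH$ has no pointwise sign, the equations are quasilinear, and the shift is nonlocal. We show that, in a suitable moving frame, positivity can only fail through the low frequencies of $k$. These are then controlled by a second test function, which is built from the solution itself.

\subsection{An overview of the paper}
In Section~\ref{s:gauge} we fix the gauge, derive two balance laws and state the growth theorem. Section~\ref{s:not} introduces the weighted norms, and Section~\ref{s:ell} contains the elliptic estimates for the shift. In Section~\ref{s:multi} we prove multilinear estimates and a local form of the positivity of the energy. These are combined in Section~\ref{s:led} to bound the time integral of the local energy. In Section~\ref{s:proof} we show that this bound is incompatible with the conservation of energy.

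\section{The gauge choice and the balance laws}\label{s:gauge}

To allow for rescaling, in Sections~\ref{s:gauge}--\ref{s:led} we consider the potentials
\[
V=aV_4+bV_6,\qquad 0\le a,b\le1,
\]
with $a=0$ in case (A). All constants are independent of $a$ and $b$. The original equations correspond to $b=1$, and to $a=1$ in case (B).

\subsection{Harmonic coordinates}
The action is invariant under time dependent changes of the spatial coordinates. We require the coordinates to be harmonic on each slice,
\begin{equation}\label{harm}
\p_j\fg^{ij}=0,\qquad \fg^{ij}=\sqrt g\,g^{ij}.
\end{equation}
This is the spatial harmonic gauge, used in general relativity by Andersson--Moncrief \cite{AM}. If $\p h$ is small in $H^s$ with $s>3/2$ in some coordinates, then global harmonic coordinates exist and $\p h$ is small in them as well; see Huang--Tataru \cite[Proposition 8.1]{HT}, where the proof uses only the metric.

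A solution is \emph{regular} if it is smooth, it satisfies \eqref{harm}, $g$ is uniformly positive on compact time intervals, and
\[
h,\beta\in C_tL^6,\qquad \p h,\ \p\beta,\ K\in C_tH^s\quad\text{for all } s .
\]
From \eqref{harm} we obtain the standard relations
\begin{equation}\label{ric}
\Ric_{ij}=-\tfrac12g^{ln}\p_l\p_nh_{ij}+\p h*\p h,\qquad \p_jh_{ij}-\tfrac12\p_i\tr h=h*\p h .
\end{equation}
Here $*$ denotes a product with coefficients which are smooth functions of $h$, and $\tr$ without a subscript is the Euclidean trace.

\subsection{The elliptic equation for the shift}
Let $\pi^{ij}=\sqrt g(K^{ij}-\la kg^{ij})$ and $\tau=\sqrt g-1$. The constraint \eqref{mom} becomes
\begin{equation}\label{mom2}
\p_j\pi^{ij}=-\Gamma^i_{jl}\pi^{jl}.
\end{equation}

\begin{lemma}
For a regular solution we have
\begin{gather}
\p_j(\fg^{jl}\p_l\beta^i)=-\p_j\big[\sqrt g(2K^{ij}-kg^{ij})\big],\label{shift}\\
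\p_t\tau-\dv(\tau\beta)=2(1-\la)\sqrt g\,k+\RR ,\label{tau}
\end{gather}
where $\dv$ is the Euclidean divergence and
\begin{equation}\label{rem}
\RR=\Delta^{-1}\p_i\p_jG^{ij}+\Delta^{-1}\p_iG^i,\qquad G^{ij}=h*K+h*\p\beta,\qquad G^i=\p h*K .
\end{equation}
\end{lemma}

\begin{proof}
The definition of $K$ gives
\[
\p_t\fg^{ij}=-\sqrt g(2K^{ij}-kg^{ij})+\p_l(\beta^l\fg^{ij})-\fg^{lj}\p_l\beta^i-\fg^{il}\p_l\beta^j .
\]
We apply $\p_j$ and use \eqref{harm}. The second and fourth terms on the right cancel, which leaves \eqref{shift}.

The bracket in \eqref{shift} equals $2\pi^{ij}+(2\la-1)k\fg^{ij}$. By \eqref{mom2},
\[
\Delta\beta^i=(1-2\la)\p_i(\sqrt g\,k)+\p_jG^{ij}+G^i .
\]
Therefore $\dv\beta=(1-2\la)\sqrt g\,k+\RR$. Inserting this in $\p_t\sqrt g=\sqrt g\,k+\dv(\sqrt g\,\beta)$ gives \eqref{tau}.
\end{proof}

\subsection{The balance laws}
We set
\[
D_t=\p_t-\beta\cdot\p,\qquad \sigma=2(3\la-1)\neq 0,\qquad \PP=3\TT+aV_4+3bV_6 .
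\]

\begin{lemma}
If $\psi(t,x)$ is smooth and compactly supported in $x$, then
\begin{align}
\sigma\frac d{dt}\int k\psi\,dv&=\int\big(\sigma kD_t\psi-\PP\psi+\FF(\psi)\big)\,dv,\label{virial}\\
\frac d{dt}\int\HH\psi\,dv&=\int\big(\HH D_t\psi-\GG(\psi)\big)\,dv.\label{energy}
\end{align}
Here $\FF=a\FF_2+b\FF_3$, with
\begin{align*}
\FF_2(\psi)&=\Ric*\nabla^2\psi,\\
\FF_3(\psi)&=\nabla\Ric*\nabla^3\psi+\Ric*\Ric*\nabla^2\psi+\nabla\Ric*\Ric*\nabla\psi .
\end{align*}
The expression $\GG(\psi)$ is a sum of terms of the same types, with $\nabla^l\psi$ replaced by $\nabla^i\psi*\nabla^{l-i}K$ for $1\le i\le l$.
\end{lemma}

\begin{proof}
It suffices to prove the weak forms, where $\psi$ also has compact support in time. We keep $\beta$ fixed and vary $g$ in two ways.

Under $g\to e^{2\ep\psi}g$, the tensor $K^i_j$ becomes $K^i_j+\ep\,\delta^i_jD_t\psi$. Hence the variation of $\TT\,dv$ is $(3\psi\TT-\sigma kD_t\psi)\,dv$. The variation of $V\,dv$ is
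\[
\big(-a\psi V_4-3b\psi V_6+\FF(\psi)\big)\,dv,
\]
where $\FF$ collects the terms in which $\psi$ is differentiated. Since the variation of \eqref{action} vanishes, we obtain \eqref{virial}.

Next we vary $g$ in the direction $2\psi K=\psi(\p_t-\mathcal L_\beta)g$. The variations of $\TT\,dv$ and $V\,dv$ are respectively
\[
2\TT D_t\psi\,dv+\psi(\p_t-\mathcal L_\beta)(\TT\,dv),\qquad \psi(\p_t-\mathcal L_\beta)(V\,dv)+\GG(\psi)\,dv .
\]
Again $\GG$ collects the terms in which $\psi$ is differentiated. An integration by parts gives \eqref{energy}.
\end{proof}

Let $B_r$ be the Euclidean ball of radius $r$ centered at $0$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and set $\chi_r(x)=\chi(x/r)$.

\begin{lemma}\label{l:flux}
Let $y(t)$ be a curve in $\R^3$, and suppose that on some time interval
\[
\|g^{-1}\|_{L^\infty}+\|h\|_*+\|\p^2h\|_{H^1}+\|K\|_{H^2}+\|\beta\|_{L^\infty}+|\dot y|\le A .
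\]
Then for $r\ge1$ we have
\[
\Big|\frac d{dt}\int\HH\,\chi_r^2(x-y(t))\,dv\Big|\le C(A)\,r^{-1}.
\]
In particular, $E$ is conserved for regular solutions.
\end{lemma}

\begin{proof}
By Sobolev embeddings, $\p h$ and $K$ are bounded in $L^\infty$, $\Ric$ is bounded in $L^2\cap L^6$, and $\nabla\Ric,\nabla K,\nabla^2K$ are bounded in $L^2$. In particular $\HH$ is bounded in $L^1$. For $\psi=\chi_r^2(x-y(t))$ we have
\[
|D_t\psi|+|\nabla\psi|+|\nabla^2\psi|\le C(A)r^{-1},\qquad |\nabla^3\psi|\le C(A)r^{-1}(1+|\p^2h|).
\]
The bound follows from \eqref{energy} and H\"older's inequality. For the last statement, take $y=0$ and let $r\to\infty$.
\end{proof}

We can now give the quantitative form of our result.

\begin{thm}[Growth of solutions]\label{t:growth}
Assume \eqref{UV}, and either (A) or (B). For each $p\in[2,3)$ there is $\delta>0$ with the following property. Consider a regular solution on $[0,\infty)$ with
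\[
k(0)\in L^1,\qquad E\ne0,\qquad \limsup_{t\to\infty}\|h(t)\|_*<\delta .
\]

a) In case (A),
\[
\limsup_{t\to\infty}\ t^{-\frac13(\frac3p-1)}\|\p h(t)\|_{L^p}=\infty .
\]

b) In case (B), if $K$ is bounded in $H^2$, then
\[
\limsup_{t\to\infty}\ t^{-\frac12(\frac3p-1)}\|\p h(t)\|_{L^p}>0 .
\]
\end{thm}

\section{Function spaces and notations}\label{s:not}

We fix $p\in[2,3)$ and an exponent $m$ with
\[
4-\frac3p<m<3 .
\]
Implicit constants depend only on $p$, $m$ and the couplings. Dependence on an auxiliary parameter $\ep\in(0,1)$ is indicated by $C_\ep$. In Sections~\ref{s:not}--\ref{s:led} we assume that
\begin{equation}\label{small}
\|h(t)\|_*\le\delta\ll1 .
\end{equation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(dx)$, and set
\[
w=\jx^{-m},\qquad \|u\|_w=\|w^{1/2}u\|,\qquad \|u\|_{(r)}=\|u\|_{L^2(B_{2r})} .
\]
The radius $r$ always ranges over $\{1,2,4,\dots\}$, so that
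\begin{equation}\label{sumw}
\sum_rr^{-m}\chi_r^2\approx\sum_rr^{-m}1_{B_{2r}}\approx w .
\end{equation}
A \emph{bump function} of size $A$ at scale $r$ is a function $\psi\in C_c^\infty(B_{2r})$ with $|\p^i\psi|\le Ar^{-i}$ for $0\le i\le6$.

The solution is measured on $B_{2r}$ by
\begin{gather*}
u_r=\|K\|_{(r)}+\|\p\beta\|_{(r)}+r^{-1}\|\beta\|_{(r)},\qquad n_r=\int_{B_{2r}}|h|\,dx,\\
Q_{j,r}=\|\p^jh\|_{(r)}+r^{-j}\|h\|_{(r)},\qquad q_r^2=aQ_{2,r}^2+bQ_{3,r}^2 .
\end{gather*}
Note that $\|h\|_{(r)}^2\lesssim n_r$. The weighted energy is
\[
e=\|K\|_w^2+a\|\p^2h\|_w^2+b\|\p^3h\|_w^2 .
\]

The lower bound on $m$ is used through the estimate
\begin{equation}\label{low}
\int w|h|\,dx+\|h\|_w+\|\jx\p h\|_w\lesssim\|\p h\|_{L^p}.
\end{equation}
This follows from H\"older's inequality and the embedding $\dot W^{1,p}\subset L^{3p/(3-p)}$. The first term needs $m>4-3/p$. The other two need $m>5-6/p$, which is a weaker condition.

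The upper bound on $m$ gives two classical weighted inequalities. Since $w$ is an $A_2$ weight, the operators $\Delta^{-1}\p_i\p_j$ are bounded in $L^2(w)$, see \cite[Chapter V]{St}. Next, $v=w^{1/2}$ satisfies
\[
\sup_B\Big(\frac1{|B|}\int_Bv^2\Big)^{1/2}\Big(\frac1{|B|}\int_Bv^{-6}\Big)^{1/6}<\infty,
\]
where the supremum is over all balls. By the theorem of Muckenhoupt--Wheeden \cite{MW}, this implies
\begin{equation}\label{HLS}
\|\Delta^{-1}\p u\|_w\lesssim\|w^{1/2}u\|_{L^{6/5}} .
\end{equation}

\section{Elliptic estimates}\label{s:ell}

The equations and the gauge are invariant under the change of variables $x\to x-y(t)$, which replaces $\beta$ by $\beta+\dot y$. We choose $y$ by solving
\begin{equation}\label{frame}
\dot y(t)=-\frac1{|B_1|}\int_{B_1}\beta(t,x+y(t))\,dx,\qquad y(0)=0 .
\end{equation}
We call the new coordinates the \emph{moving frame}, and we center all balls and weights in it. There $\beta$ has mean zero on $B_1$. The identities of Section~\ref{s:gauge} are unchanged, and $\p\beta$ is only translated.

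\begin{lemma}\label{l:ell}
In the moving frame we have, at each time,
\begin{gather}
\sum_rr^{-m}u_r^2\lesssim\|K\|_w^2,\label{u-sum}\\
\|\RR\|_w\lesssim\delta\|K\|_w,\label{R-L2}\\
\sum_rr^{-m}\Big|\int\RR\chi_r^2\,dx\Big|\lesssim\|K\|_w\|\p h\|_{L^p}.\label{R-L1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{shift} we have $\p\beta=\Delta^{-1}\p\p\,(O(|K|)+h*\p\beta)$. Hence $\|\p\beta\|_w\lesssim\|K\|_w+\delta\|\p\beta\|_w$. All these norms are finite, so
\begin{equation}\label{dbeta}
\|\p\beta\|_w\lesssim\|K\|_w .
\end{equation}
We compare the means of $\beta$ on consecutive dyadic balls by Poincar\'e's inequality. Since the mean on $B_1$ is zero, this gives
\[
r^{-\frac m2-1}\|\beta\|_{(r)}\lesssim\sum_{1\le s\le r}\Big(\frac sr\Big)^{\frac{m-1}2}s^{-\frac m2}\|\p\beta\|_{(s)},
\]
with $s$ dyadic. As $m>1$, we obtain \eqref{u-sum} from Young's inequality, \eqref{sumw} and \eqref{dbeta}.

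For \eqref{R-L2} we use \eqref{rem}. The first term is bounded by $\delta(\|K\|_w+\|\p\beta\|_w)$. By \eqref{HLS}, the second is bounded by $\|\p h\|_{L^3}\|K\|_w$.

For \eqref{R-L1} we move the operators in \eqref{rem} onto $\chi_r^2$. We have
\[
|\Delta^{-1}\p^2\chi_r^2|\lesssim\langle x/r\rangle^{-3},\qquad |\Delta^{-1}\p\chi_r^2|\lesssim r\langle x/r\rangle^{-2}.
\]
Since $1<m<3$, the sums of these bounds against $r^{-m}$ are $O(w)$ and $O(\jx w)$ respectively. So the left side of \eqref{R-L1} is at most a constant times
\[
\int w\,(|K|+|\p\beta|)\,(|h|+\jx|\p h|)\,dx .
\]
We conclude by \eqref{dbeta} and \eqref{low}.
\end{proof}

\section{Multilinear estimates and positivity}\label{s:multi}

All estimates in this section are at a fixed time.

\begin{lemma}\label{l:prod}
Let $j\in\{2,3\}$, $l\ge0$ and $0\le i_1,\dots,i_n\le j$, with $l+i_1+\dots+i_n=2j$. Then
\[
r^{-l}\int_{B_{2r}}|\p^{i_1}h|\cdots|\p^{i_n}h|\,dx\lesssim
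\begin{cases}
\delta^{n-2}Q_{j,r}^2,& n\ge2,\\[2pt]
\ep Q_{j,r}^2+C_\ep r^{-2j}\|h\|_{(r)}^2,& n=2,\ l\ge1 .
\end{cases}
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. For $i/j\le\vartheta\le1$ we have
\[
\|\p^ih\|_{L^{2/\vartheta}(B_2)}\lesssim\|h\|_{L^\infty}^{1-\vartheta}Q_{j,1}^\vartheta .
\]
For $\vartheta=i/j$ this is the Gagliardo--Nirenberg inequality. For $\vartheta=1$ it is clear, and the other cases follow by H\"older's inequality. Since $\sum i_\alpha/j\le2\le n$, we can choose $\vartheta_\alpha\in[i_\alpha/j,1]$ with sum $2$. This gives the first bound.

In the second bound, one of the two factors has order $i<j$. For that factor we use $\|\p^ih\|_{(1)}\le\ep Q_{j,1}+C_\ep\|h\|_{(1)}$.
\end{proof}

The first consequence is
\begin{equation}\label{H-bd}
\int_{B_{2r}}(|\HH|+|\PP|)\,dv\lesssim\|K\|_{(r)}^2+q_r^2 .
\end{equation}
The second is a bound for the flux in \eqref{virial}.

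\begin{lemma}
If $\psi$ is a bump function of size $A$ at scale $r$, then
\begin{equation}\label{F-bd}
\Big|\int\FF(\psi)\,dv\Big|\lesssim A\big((\delta+\ep)q_r^2+C_\ep n_r\big).
\end{equation}
\end{lemma}

\begin{proof}
In coordinates, $\sqrt g\,\FF_j(\psi)$ is a sum of terms $c(h)\,\p^l\psi\,\p^{i_1}h\cdots\p^{i_n}h$. Here $c$ is smooth, $1\le l,i_\alpha\le j$, and $l+\sum i_\alpha=2j$. The terms with $n\ge2$ are covered by Lemma~\ref{l:prod}.

If $n=1$, then $l=i_1=j$, and we write $c(h)=c(0)+O(|h|)$. Lemma~\ref{l:prod} applies to the second part. In the first part we move all derivatives onto $\psi$, and obtain $O(Ar^{-2j}n_r)$.
\end{proof}

The positivity of both the kinetic and the potential energy rests on the next observation.

\begin{lemma}\label{l:alg}
Let $\alpha,\gamma\in\R$ satisfy $\gamma<\alpha^2+\frac12(1-\alpha)^2$. Then there are $c,C>0$ such that
\[
|F|^2-\gamma|\tr F|^2\ge c|F|^2-C|F(\omega,\omega)-\alpha\tr F|^2
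\]
for all complex symmetric $3\times3$ matrices $F$ and all unit vectors $\omega\in\R^3$.
\end{lemma}

\begin{proof}
By rotation we may fix $\omega$. We have
\[
|F|^2\ge|F(\omega,\omega)|^2+\tfrac12|\tr F-F(\omega,\omega)|^2 .
\]
Hence the Hermitian form $|F|^2-\gamma|\tr F|^2$ is positive definite on the hyperplane $F(\omega,\omega)=\alpha\tr F$. The claim follows by compactness of the unit sphere.
\end{proof}

Fix a radial $\varphi\in C_c^\infty(\R^3)$ with $0\le\varphi\le1$ and $\varphi=1$ on the unit ball. We define
\[
S_r=\varphi(\ep rD),\qquad f_r=\chi_r\sqrt g\,k .
\]

\begin{prop}[Local positivity]\label{p:pos}
There is $c>0$ such that
\begin{equation}\label{pos}
\begin{aligned}
\int\PP\chi_r^2\,dv\ge{}&c\big(\|\chi_rK\|^2+a\|\chi_r\p^2h\|^2+b\|\chi_r\p^3h\|^2\big)\\
&-C\|S_rf_r\|^2-C(\delta+\ep)(u_r^2+q_r^2)-C_\ep n_r .
\end{aligned}
\end{equation}
In addition,
\begin{equation}\label{E-pos}
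E\approx\|K\|^2+a\|\p^2h\|^2+b\|\p^3h\|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The kinetic term.} Let $F^{ij}=\chi_r\sqrt g\,K^{ij}$. Then
\[
\int\TT\chi_r^2\,dv=\|F\|^2-\la\|\tr F\|^2+O(\delta u_r^2).
\]
Up to errors of size $\delta u_r$ in $L^2$, we also have $\tr F=f_r$ and $F-\la(\tr F)I=\chi_r\pi$.

Let $\omega=\xi/|\xi|$. By \eqref{mom2},
\[
\p_j(\chi_r\pi^{ij})=\pi^{ij}\p_j\chi_r-\chi_r\Gamma^i_{jl}\pi^{jl}.
\]
Using $L^{6/5}\subset\dot H^{-1}$ and $\|\Gamma\|_{L^3}\lesssim\delta$, we obtain
\[
\big\|\hat F(\omega,\omega)-\la\tr\hat F\big\|_{L^2(|\xi|\ge1/\ep r)}\lesssim\delta u_r+\ep r\|\pi\,\p\chi_r\|+\|\chi_r\Gamma\pi\|_{L^{6/5}}\lesssim(\delta+\ep)u_r .
\]
At these frequencies we apply Lemma~\ref{l:alg} with $\alpha=\gamma=\la$. This is allowed, because
\[
\la^2+\tfrac12(1-\la)^2-\la=\tfrac12(1-\la)(1-3\la)>0 .
\]
At the remaining frequencies we simply use
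\[
\|\tr\hat F\|_{L^2(|\xi|\le1/\ep r)}\lesssim\|S_rf_r\|+\delta u_r .
\]
Together these give
\[
\int\TT\chi_r^2\,dv\ge c\|\chi_rK\|^2-C\|S_rf_r\|^2-C(\delta+\ep)u_r^2 .
\]

\emph{Step 2: The potential terms.} Let $W=\chi_rh$ and $j\in\{2,3\}$. We apply Lemma~\ref{l:prod} to the squares of the error terms in \eqref{ric}, and of the commutators with $\chi_r$. This shows that each of
\begin{gather*}
\chi_r\nabla^{j-2}\Ric+\tfrac12\p^{j-2}\Delta W,\qquad \chi_r\nabla^{j-2}R+\tfrac12\p^{j-2}\Delta\tr W,\\
\p^{j-1}\big(\p_lW_{il}-\tfrac12\p_i\tr W\big),\qquad \p^jW-\chi_r\p^jh
\end{gather*}
has $L^2$ norm $\lesssim(\delta+\ep)Q_{j,r}+C_\ep r^{-j}\|h\|_{(r)}$. By the same lemma, the terms in $V_6$ which are cubic in the curvature contribute $O(\delta Q_{3,r}^2)$. Therefore
\[
\int V_6\chi_r^2\,dv=\frac14\int|\xi|^6\big(\nu_5|\hat W|^2+\nu_4|\tr\hat W|^2\big)\,d\xi+O\big((\delta+\ep)Q_{3,r}^2+C_\ep n_r\big).
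\]
We apply Lemma~\ref{l:alg} with $\alpha=\frac12$ and $\gamma=-\nu_4/\nu_5$. Its hypothesis $\gamma<\frac38$ is exactly $8\nu_4+3\nu_5>0$. The negative term in that lemma is controlled by the third expression above. Hence
\[
\int V_6\chi_r^2\,dv\ge c\|\chi_r\p^3h\|^2-C(\delta+\ep)Q_{3,r}^2-C_\ep n_r .
\]
In case (B), the same argument with $j=2$ and $\gamma=-\mu_1/\mu_2$ applies to $V_4$. Adding the bounds gives \eqref{pos}.

\emph{Step 3: The total energy.} We repeat Steps 1 and 2 with $\chi_r$ replaced by $1$. There are no commutators, so in Step 1 we can use Lemma~\ref{l:alg} at all frequencies. In Step 2 only products with $l=0$ occur. For these we use the inequality
\[
\|\p^ih\|_{L^{2j/i}}\lesssim\|h\|_{L^\infty}^{1-i/j}\|\p^jh\|^{i/j}
\]
on $\R^3$. All errors are then $O(\delta)$ times the right side of \eqref{E-pos}, and \eqref{E-pos} follows.
\end{proof}

\section{The local energy bound}\label{s:led}

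The next proposition is the main step of the proof. Its right side does not involve the energy of the solution.

\begin{prop}\label{p:led}
There is $\delta>0$ so that the following holds. Consider a regular solution on $[0,1]$ which satisfies \eqref{small}, and let
\[
M=\sup_{0\le t\le1}\|\p h(t)\|_{L^p}.
\]
Suppose that $|\int k(0)\psi\,dv|\le J$ for all bump functions $\psi$ of size $1$, at all scales $r\ge1$. Then, in the moving frame,
\begin{equation}\label{led}
\int_0^1(1-t)^2\int_{B_2}|\HH|\,dv\,dt\lesssim M+M^2+J .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta(t)=(1-t)^2$, so that $\theta(1)=\theta'(1)=0$ and $(\theta')^2=4\theta$. We define
\[
Y=\int_0^1\theta\,e\,dt,\qquad Z=\sum_rr^{-m}\int_0^1\theta\,\|S_rf_r\|^2\,dt .
\]
Both are finite, since the solution is regular. By \eqref{sumw}, \eqref{low} and \eqref{u-sum}, at each time we have
\begin{equation}\label{sums}
\sum_rr^{-m}n_r\lesssim M,\qquad \sum_rr^{-m}(u_r^2+q_r^2)\lesssim e+M .
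\end{equation}
In view of \eqref{H-bd} with $r=1$, it suffices to prove that $Y\lesssim M+M^2+J$.

\medskip
\emph{Step 1: The low frequencies of $k$.} We claim that
\begin{equation}\label{Z}
Z\lesssim(\ep^2+C_\ep\delta)Y+C_\ep(M+J).
\end{equation}
We use the test function
\[
\zeta=\chi_rS_r^2(\chi_r\tau).
\]
Since $|\tau|\lesssim|h|\le\delta$, this is a bump function of size $C_\ep\delta$ at scale $r$. It also satisfies $\|\zeta\|\lesssim\|h\|_{(r)}$, uniformly in $\ep$. Integrating \eqref{virial} with $\psi=\theta\zeta$ gives
\begin{equation}\label{test1}
\begin{aligned}
\sigma\int_0^1\theta\int k\,\p_t\zeta\,dv\,dt={}&-\sigma\int k\zeta\,dv\Big|_{t=0}-\sigma\int_0^1\theta'\int k\zeta\,dv\,dt\\
&+\int_0^1\theta\int\big(\sigma k\,\beta\cdot\p\zeta+\PP\zeta-\FF(\zeta)\big)\,dv\,dt .
\end{aligned}
\end{equation}

On the left side, \eqref{tau} yields
\begin{align*}
\int k\,\p_t\zeta\,dv&=\langle S_rf_r,S_r(\chi_r\p_t\tau)\rangle\\
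&=2(1-\la)\|S_rf_r\|^2+\big\langle S_rf_r,\,S_r\big(\chi_r\dv(\tau\beta)+\chi_r\RR\big)\big\rangle .
\end{align*}
We have $\|S_r(\chi_r\dv(\tau\beta))\|\lesssim(\ep r)^{-1}\delta\|\beta\|_{(r)}$. So the last inner product is
\[
O\big(C_\ep\delta u_r^2+u_r\|\RR\|_{(r)}\big).
\]

On the right side of \eqref{test1}, the first term is $O(C_\ep J)$. For the second term we use
\begin{equation}\label{young}
|\theta'|\,u_r\|h\|_{(r)}\lesssim\ep^2\theta u_r^2+\ep^{-2}n_r .
\end{equation}
By \eqref{H-bd} and \eqref{F-bd}, the spatial integral in the third term is $O(C_\ep\delta(u_r^2+q_r^2+n_r))$.

The coefficient $2\sigma(1-\la)$ of $\|S_rf_r\|^2$ is not zero. We multiply by $r^{-m}$ and sum over $r$, using \eqref{sums}, \eqref{u-sum} and \eqref{R-L2}. This gives \eqref{Z}.

\medskip
\emph{Step 2: The energy.} Now we integrate \eqref{virial} with $\psi=\theta\chi_r^2$, and obtain
\begin{equation}\label{test2}
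\int_0^1\theta\int\PP\chi_r^2\,dv\,dt=\sigma\int k\chi_r^2\,dv\Big|_{t=0}+\sigma I_r-\sigma II_r+III_r,
\end{equation}
where
\begin{gather*}
I_r=\int_0^1\theta'\int k\chi_r^2\,dv\,dt,\qquad II_r=\int_0^1\theta\int k\,\beta\cdot\p\chi_r^2\,dv\,dt,\\
III_r=\int_0^1\theta\int\FF(\chi_r^2)\,dv\,dt .
\end{gather*}
The term at $t=0$ is $O(J)$.

For $I_r$ we use \eqref{tau} and integrate by parts once more:
\begin{align*}
2(1-\la)I_r={}&2\int\tau(0)\chi_r^2\,dx-2\int_0^1\!\!\int\tau\chi_r^2\,dx\,dt\\
&+\int_0^1\theta'\int\big(\tau\beta\cdot\p\chi_r^2-\RR\chi_r^2\big)\,dx\,dt .
\end{align*}
The first two terms are controlled by $n_r$. The term with $\tau\beta$ is estimated by \eqref{young}, and the term with $\RR$ by \eqref{R-L1}. Hence
\[
\sum_rr^{-m}|I_r|\lesssim\ep^2Y+C_\ep M+MY^{1/2}\lesssim\ep Y+C_\ep(M+M^2).
\]

The spatial integral in $II_r$ equals
\[
2\langle S_rf_r,\beta\cdot\p\chi_r\rangle+2\langle f_r,(1-S_r)(\beta\cdot\p\chi_r)\rangle .
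\]
Here $\|\beta\cdot\p\chi_r\|\lesssim u_r$, and
\[
\|(1-S_r)(\beta\cdot\p\chi_r)\|\lesssim\ep r\|\p(\beta\cdot\p\chi_r)\|\lesssim\ep u_r .
\]
So this integral is $O(\ep^{-1}\|S_rf_r\|^2+\ep u_r^2)$. By \eqref{u-sum},
\[
\sum_rr^{-m}|II_r|\lesssim\ep^{-1}Z+\ep Y .
\]

Finally, \eqref{F-bd} and \eqref{sums} give
\[
\sum_rr^{-m}|III_r|\lesssim(\delta+\ep)Y+C_\ep M .
\]

\medskip
\emph{Step 3: Conclusion.} We bound the left side of \eqref{test2} from below by \eqref{pos}, multiply by $r^{-m}$ and sum over $r$. By \eqref{sumw} and Step 2,
\[
Y\lesssim\ep^{-1}Z+(\delta+\ep)Y+C_\ep(M+M^2+J).
\]
Inserting \eqref{Z}, we arrive at
\[
Y\lesssim(\ep+C_\ep\delta)Y+C_\ep(M+M^2+J),
\]
with an implicit constant which is independent of $\ep$. We first choose $\ep$ small, and then $\delta$ small. The first term on the right is absorbed, and the proof is complete.
\end{proof}

\section{Growth and instability}\label{s:proof}

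We return to the original couplings. Let $\delta$ be small enough for Propositions~\ref{p:pos} and~\ref{p:led}.

\subsection{The initial time}
Consider a solution as in Theorem~\ref{t:growth}, and choose $t_0$ such that \eqref{small} holds for $t\ge t_0$. We claim that there is $J<\infty$ with
\begin{equation}\label{J}
\Big|\int k(t_0)\psi\,dv\Big|\le J
\end{equation}
for all bump functions $\psi$ of size $1$, at any real scale $\rho\ge1$.

At time $0$ this holds because $k(0)\in L^1$. To propagate it, we apply \eqref{virial} on $[0,t_0]$ with $\psi$ independent of time. On this interval $\PP$ is bounded in $L^1$, and
\[
\int|k\,\beta\cdot\p\psi|\,dx\le\|k\|_{L^2}\|\beta\|_{L^6}\|\p\psi\|_{L^3}
\]
is bounded uniformly in $\rho$. The terms of $\FF_j(\psi)$ with a single differentiated factor of $h$ are controlled by $\|\p^jh\|\,\|\p^j\psi\|\lesssim\rho^{3/2-j}\|\p^jh\|$. The other terms contain at least two such factors, so they are bounded in $L^1$. This proves \eqref{J}.

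After a translation in time we may assume that $t_0=0$. By \eqref{E-pos}, we then have $E>0$.

\subsection{Rescaling}
Let $z=3$ in case (A) and $z=2$ in case (B). For $L\ge1$, the pair
\[
h_L(t,x)=h(L^zt,Lx),\qquad \beta_L(t,x)=L^{z-1}\beta(L^zt,Lx)
\]
is a regular solution for the potential $aV_4+bV_6$. Here $(a,b)=(0,1)$ in case (A), and $(a,b)=(1,L^{-2})$ in case (B). The bound \eqref{small} is preserved. The constants in Proposition~\ref{p:led} become
\[
M_L=L^{1-\frac3p}\sup_{0\le t\le L^z}\|\p h(t)\|_{L^p},\qquad J_L=L^{z-3}J .
\]
In the original variables, the center of the moving frame is a curve $y_L(t)$. By \eqref{frame}, it satisfies $y_L(0)=0$ and $|\dot y_L|\le\|\beta\|_{L^\infty}$. The bound \eqref{led} now reads
\begin{equation}\label{scaled}
L^{z-3}\int_0^{L^z}\Big(1-\frac t{L^z}\Big)^2\int_{|x-y_L(t)|<2L}|\HH|\,dv\,dt\lesssim M_L+M_L^2+L^{z-3}J .
\end{equation}

\subsection{Proof of Theorem~\ref{t:growth}}
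a) If the conclusion fails, then $M_L$ is bounded. So the right side of \eqref{scaled} is bounded by a constant $C$ which is independent of $L$. Fix $T>0$. On $[0,T]$ the curves $y_L$ stay in a fixed ball. Letting $L\to\infty$ in \eqref{scaled}, Fatou's lemma gives
\[
TE\le\int_0^T\!\!\int|\HH|\,dv\,dt\le C .
\]
Since $E>0$ and $T$ is arbitrary, this is a contradiction.

\medskip
b) If the conclusion fails, then $M_L\to0$. So the right side of \eqref{scaled} tends to zero.

We check that the hypothesis of Lemma~\ref{l:flux} holds uniformly in time. By \eqref{E-pos}, $\p^2h$ is bounded in $H^1$, and so $\p h$ is bounded in $L^\infty$. The equation \eqref{shift} and its derivative give
\[
\|\p\beta\|\lesssim\|K\|,\qquad \|\p^2\beta\|\lesssim\|\p K\|+\|\p h\|_{L^\infty}\big(\|K\|+\|\p\beta\|\big).
\]
Hence $\beta$ is bounded in $L^\infty$, and so is $\dot y_L$, uniformly in $L$.

At $t=0$ we have $\int\HH\chi_L^2\,dv\to E$ as $L\to\infty$. By Lemma~\ref{l:flux}, there is $c_0>0$ such that, for all large $L$,
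\[
\int\HH\,\chi_L^2(x-y_L(t))\,dv\ge\frac E2,\qquad 0\le t\le c_0L .
\]
Therefore the left side of \eqref{scaled} is at least $c_0E/4$ for large $L$. This is again a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:main}}
The last statement follows from \eqref{E-pos}, because $\p^3h=0$ and $h\in L^6$ force $h=0$.

\medskip
a) Suppose that the supremum is at most $\delta_0$. By Sobolev embeddings, $\|h(t)\|_*\lesssim\delta_0$. For small $\delta_0$, Theorem~\ref{t:growth} applies with $p=2$. It shows that $\|\p h(t)\|_{L^2}$ is unbounded, which is a contradiction.

\medskip
b) Suppose that $\|h(t)\|_*=O(t^{-\kappa})$. Then \eqref{small} holds for $t\ge t_0$, for some $t_0$. By \eqref{E-pos}, the norms $\|K\|$ and $\|\p^3h\|$ are bounded for these times. From $\p_th=2K+\mathcal L_\beta g$ and \eqref{shift} we obtain
\[
\|\p_th\|\lesssim\|K\|+\|\p\beta\|+\|\beta\|_{L^6}\|\p h\|_{L^3}\lesssim\|K\| .
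\]
Thus $\|h(t)-h(t_0)\|=O(t)$. Interpolating with the bound on $\p^3h$ gives $\|\p h(t)\|_{L^2}=O(t)$.

Choose $\vartheta\in(0,1)$ with $\vartheta\le\kappa(1-\vartheta)$, and define $p\in(2,3)$ by $\frac1p=\frac\vartheta2+\frac{1-\vartheta}3$. Then
\[
\|\p h(t)\|_{L^p}\le\|\p h(t)\|_{L^2}^{\vartheta}\|\p h(t)\|_{L^3}^{1-\vartheta}=O(1).
\]
Since $\|h(t)\|_*\to0$, this contradicts Theorem~\ref{t:growth} for this value of $p$. \qed

\begin{thebibliography}{99}

\bibitem{AM} L. Andersson and V. Moncrief, \emph{Elliptic-hyperbolic systems and the Einstein equations}, Ann. Henri Poincar\'e 4 (2003), 1--34.

\bibitem{B+} A. O. Barvinsky, D. Blas, M. Herrero-Valea, S. M. Sibiryakov and C. F. Steinwachs, \emph{Renormalization of Ho\v rava gravity}, Phys. Rev. D 93 (2016), 064022; arXiv:1512.02250.

\bibitem{Ch} D. Christodoulou, \emph{Nonlinear nature of gravitation and gravitational-wave experiments}, Phys. Rev. Lett. 67 (1991), 1486--1489.

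\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem{HV} M. Herrero-Valea, \emph{The status of Ho\v rava gravity}, arXiv:2307.13039.

\bibitem{Ho} P. Ho\v rava, \emph{Quantum gravity at a Lifshitz point}, Phys. Rev. D 79 (2009), 084008.

\bibitem{HT} J. Huang and D. Tataru, \emph{Local well-posedness of skew mean curvature flow for small data in $d\ge4$ dimensions}, Comm. Math. Phys. 389 (2022), 1569--1645.

\bibitem{IW} M. Ikeda and Y. Wakasugi, \emph{Small data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance}, arXiv:1111.0178.

\bibitem{KA} K. Koyama and F. Arroja, \emph{Pathological behaviour of the scalar graviton in Ho\v rava--Lifshitz gravity}, arXiv:0910.1998.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

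\bibitem{MW} B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192 (1974), 261--274.

\bibitem{Mu1} S. Mukohyama, \emph{Dark matter as integration constant in Ho\v rava--Lifshitz gravity}, arXiv:0905.3563.

\bibitem{Mu2} S. Mukohyama, \emph{Caustic avoidance in Ho\v rava--Lifshitz gravity}, arXiv:0906.5069.

\bibitem{MRS} S. Mukohyama, J. Radkovski and S. Sibiryakov, \emph{Space- vs time-dependence in taming the infrared instability of projectable Ho\v rava gravity}, arXiv:2604.09400.

\bibitem{SVW} T. P. Sotiriou, M. Visser and S. Weinfurtner, \emph{Phenomenologically viable Lorentz-violating quantum gravity}, Phys. Rev. Lett. 102 (2009), 251601.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Zh} Q. S. Zhang, \emph{A blow-up result for a nonlinear wave equation with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 109--114.

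\end{thebibliography}

\end{document}
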